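\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Cyclicity of composition operators]{Cyclicity of hyperbolic and parabolic composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{composition operators, cyclic operators, Koenigs functions}
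\subjclass[2020]{Primary 47A16; Secondary 47B33, 30D05}

\begin{abstract}
Let $\varphi$ be an analytic self-map of the unit disk which has no interior fixed point and is of class $C^3$ on the closed disk. We prove that $\varphi$ induces a cyclic composition operator on a Hardy or Bergman space if and only if it is injective on the closed disk and has at most two fixed points there, counted with multiplicity. We also decide supercyclicity, treat Denjoy--Wolff points of fractional order, and find a sharp threshold for cyclicity in terms of the Koenigs domain. An example shows that the order of smoothness at the Denjoy--Wolff point cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A bounded operator $T$ on a Banach space $X$ is \emph{cyclic} if some orbit $\{T^nf : n\geq0\}$ has dense linear span. It is \emph{supercyclic} if the scalar multiples of the elements of some orbit are dense, and \emph{hypercyclic} if some orbit is itself dense. We say that $T$ is \emph{finitely cyclic} if finitely many orbits together have dense span. The general theory is presented in \cite{GP}.

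We consider these properties for the \emph{composition operator}
$$C_\varphi f=f\circ\varphi$$
induced by an analytic self-map $\varphi$ of the unit disk $\D$. If $\varphi$ has no fixed point in $\D$, its iterates $\varphi_n$ converge to a boundary point, the Denjoy--Wolff point, which we always place at $1$ by a rotation. The map is \emph{hyperbolic} if $\varphi'(1)<1$ and \emph{parabolic} if $\varphi'(1)=1$. On the space of all analytic functions on $\D$, every univalent map of either type induces a hypercyclic operator; see \cite{CO}, where weighted operators are classified as well. On Hardy and Bergman spaces the boundary behavior of $\varphi$ matters.

The problem of reading the cyclic behavior of $C_\varphi$ on $H^2$ from its symbol goes back to Bourdon and Shapiro \cite{BS}. They solved it for linear fractional symbols. They then transferred the solution to \emph{regular} maps, which are continuous and injective on $\cD$ and satisfy $\varphi(\cD)\subset\D\cup\{1\}$. They showed that a regular map with four derivatives at $1$ induces a cyclic operator if $\varphi'(1)<1$ or $\varphi''(1)\neq0$, and they determined which of these operators are hypercyclic. For linear fractional symbols, supercyclicity and other function spaces were treated in \cite{GM1,GM2,Sha}.

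These results do not decide cyclicity when $\varphi$ is parabolic with $\varphi''(1)=0$, or when $\varphi(\cD)$ meets the circle away from $1$. Both situations occur for cubic polynomials. As far as we know, the cyclicity problem has remained open even for polynomial symbols, although much has recently been learned about the eigenfunctions and spectra of hyperbolic and parabolic composition operators \cite{BGY,GLM,GZ}.

We prove two theorems. Theorem \ref{main} decides cyclicity and supercyclicity by a count of fixed points. It solves the problem for all fixed-point-free symbols of class $C^3$ on $\cD$, and in particular for all rational ones (Corollary \ref{smooth}). Theorem \ref{threshold} assumes no differentiability. It shows, with a sharp constant, how much wider than a half-plane the Koenigs domain can be before cyclicity is lost.

Section \ref{prelim} fixes the setting, and Section \ref{results} states the results and relates them to earlier work. Section \ref{koenigs} studies boundary orbits and Koenigs functions. Sections \ref{eigen} and \ref{cauchy} construct two obstructions to cyclicity. The main theorems are proved in Section \ref{proofs}, and Section \ref{further} contains examples and questions.

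\section{Preliminaries}\label{prelim}

From now on $X$ is a Hardy space $H^p$ or a standard weighted Bergman space on $\D$, with $1\leq p<\infty$. The letters $c$ and $C$ denote positive constants that may change from line to line. Every composition operator is bounded on $X$, and there is $s>0$ such that
\begin{align}\label{growth}
|f(z)|\leq C\|f\|(1-|z|)^{-s},\qquad f\in X,\ z\in\D.
\end{align}
The disk algebra $A(\D)$ is continuously and densely embedded in $X$. The functions in $A(\D)$ that vanish on a given finite set $F\subset\partial\D$ are still dense in $X$: multiply by $\prod_{\zeta\in F}\bigl(1-2^{-n}(1+\bar\zeta z)^n\bigr)$ and use bounded convergence.

We need two classical approximation theorems. By Walsh's theorem, if $g\in A(\D)$ is injective on $\cD$, then the polynomials in $g$ are dense in $A(\D)$. By Lavrentiev's theorem, the polynomials are dense in the continuous functions on a Jordan arc.

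We also need two criteria from Chapter 3 of \cite{GP}. An invertible operator $T$ is hypercyclic if $T^nf\to0$ and $T^{-n}f\to0$ for a dense set of $f$ (Kitai). An operator is hypercyclic if its eigenvectors with eigenvalues of modulus less than $1$ span a dense subspace, and the same holds for modulus greater than $1$ (Godefroy--Shapiro).

Let $\varphi$ have Denjoy--Wolff point $1$. Wolff's lemma states that
\begin{align}\label{wolff}
\re\frac1{1-\varphi(z)}\geq\re\frac1{1-z},\qquad z\in\D.
\end{align}
At every other boundary fixed point the angular derivative, if finite, is real and greater than $1$. See Chapter 2 of \cite{CM} for both facts.

\begin{definition}\label{admissible}
A self-map $\varphi$ with Denjoy--Wolff point $1$ is \emph{admissible} if it is continuous and injective on $\cD$ and has the following properties.
\begin{enumerate}
\item At each fixed point $\zeta\neq1$, the quotient $(\varphi(z)-\zeta)/(z-\zeta)$ has a finite limit $\varphi'(\zeta)$ as $z\to\zeta$ in $\cD$.
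\item There are a real number $\nu\geq1$ and a complex number $\gamma\neq0$ such that
\begin{align}\label{expansion}
\varphi'(z)=1+\gamma(1-z)^{\nu-1}\bigl(1+r(z)\bigr)
\end{align}
as $z\to1$ in $\D$. Here $r(z)=O(|1-z|^\epsilon)$ for some $\epsilon>0$ if $\nu<2$, $r(z)=O(|1-z|)$ if $\nu=2$, and $r(z)=o(1)$ if $\nu>2$.
\end{enumerate}
\end{definition}

For such a map, $\varphi(z)-z$ vanishes to order $\nu$ at $1$ and to order one at every other fixed point. We write
\begin{align}\label{count}
N(\varphi)=\nu+\#\{\zeta\in\partial\D\setminus\{1\} : \varphi(\zeta)=\zeta\},\qquad a=-\frac{\nu-1}{\nu}\gamma .
\end{align}
So $N(\varphi)\in[1,\infty]$ counts the fixed points with their orders. The hyperbolic case is $\nu=1$, and $a=\varphi''(1)/2$ when $\nu=2$.

We write $\varphi\in C^3(\cD)$ if $\varphi'''$ extends continuously to $\cD$. Such a map, if it has Denjoy--Wolff point $1$ and is injective on $\cD$, is admissible with $\nu\in\{1,2,3\}$. By Taylor's formula it suffices to exclude $\varphi(z)=z+o(|1-z|^3)$, and this is the rigidity theorem of Burns and Krantz \cite{BK}. Indeed, $q=(1-\varphi)^{-1}-(1-z)^{-1}$ would be $o(|1-z|)$ and would have nonnegative real part by \eqref{wolff}. Harnack's inequality would then give $q\equiv0$.

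\begin{definition}
A \emph{Jordan model} of $\varphi$ is a triple $(\Omega,\sigma,b)$, where $\Omega\subset\CC$ is a domain bounded by a Jordan curve through $\infty$, $\sigma$ is a conformal map of $\D$ onto $\Omega$ with $\sigma(1)=\infty$, and $b\neq0$ is a complex number such that
$$\sigma\circ\varphi=\sigma+b.$$
\end{definition}

By Carath\'eodory's theorem, $\sigma$ is then a homeomorphism of $\cD$ onto $\overline\Omega\cup\{\infty\}$. We will compare the \emph{Koenigs domain} $\Omega$ with the domains
$$\Omega_\kappa=\{x+iy : x>-\kappa\ell(y)\},\qquad \ell(y)=\frac{|y|}{\log(\e+|y|)},\qquad \kappa\geq0.$$
The function $\ell$ is even and Lipschitz.

\section{Main results}\label{results}

Our first theorem says that cyclicity holds exactly when $\varphi$ has no more fixed points than a M\"obius transformation.

\begin{theorem}\label{main}
Let $\varphi$ be admissible, and let $N(\varphi)$ and $a$ be given by \eqref{count}. Then $C_\varphi$ is cyclic on $X$ if and only if $N(\varphi)\leq2$. More precisely, exactly one of the following holds.
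\begin{enumerate}
\item $N(\varphi)>2$, and $C_\varphi$ is not finitely cyclic.
\item $N(\varphi)\leq2$ and $\nu=1$, and $C_\varphi$ is hypercyclic.
\item $1<N(\varphi)=\nu<2$, and $C_\varphi$ is supercyclic.
\item $N(\varphi)=\nu=2$ and $\re a=0$, and $C_\varphi$ is hypercyclic.
\item $N(\varphi)=\nu=2$ and $\re a>0$, and $C_\varphi$ is cyclic but not supercyclic.
\end{enumerate}
\end{theorem}

\begin{remark}
Differentiability is assumed only at the fixed points, and $\varphi$ may map whole arcs into the circle. For $\nu=2$, the condition $r(z)=O(|1-z|)$ cannot be replaced by $r(z)=O(|1-z|^\epsilon)$ for any $\epsilon<1$; see Example \ref{sharp}.
\end{remark}

The second theorem examines the transition at $\nu=2$ on a finer scale.

\begin{theorem}\label{threshold}
Let $(\Omega,\sigma,b)$ be a Jordan model of $\varphi$ with $\re b>0$.
\begin{enumerate}
\item If $\Omega\subset\Omega_{\pi/2}$, then $1/(\sigma+1)$ is a cyclic vector for $C_\varphi$ on $X$.
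\item If $\Omega\supset\Omega_\kappa$ for some $\kappa>\pi/2$, then $C_\varphi$ is not cyclic on $X$.
\end{enumerate}
In particular, if $\Omega=\Omega_\kappa$, then $C_\varphi$ is cyclic if and only if $\kappa\leq\pi/2$.
\end{theorem}

For smooth symbols, injectivity on $\cD$ is itself necessary, so it need not be assumed.

\begin{corollary}\label{smooth}
Let $\varphi\in C^3(\cD)$ be an analytic self-map of $\D$ with Denjoy--Wolff point $1$. The following are equivalent.
\begin{enumerate}
\item $C_\varphi$ is cyclic on $X$.
\item $C_\varphi$ is finitely cyclic on $X$.
\item $\varphi$ is injective on $\cD$, and $\varphi(z)-z$ has at most two zeros in $\cD$, counted with multiplicity.
\end{enumerate}
Suppose that these conditions hold. If $\varphi'(1)=1$ and $\re\varphi''(1)>0$, then $C_\varphi$ is not supercyclic. In all other cases it is hypercyclic.
\end{corollary}

For regular maps with four derivatives at $1$ and $X=H^2$, the positive assertions in parts (2), (4) and (5) of Theorem \ref{main} are due to Bourdon and Shapiro \cite{BS}. We use their method of transferring dense orbits by Walsh's theorem, and their idea of obtaining a cyclic vector from the failure of a Blaschke condition. The negative assertion in (5) extends the theorem of Gallardo-Guti\'errez and Montes-Rodr\'iguez \cite{GM1} and Shapiro \cite{Sha} on linear fractional maps. Our proof ends with the angle criterion, as in \cite{GM1}.

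Part (1) rests on integrals of $\e^{\lambda h}f\dd h$ between fixed points, where $h$ is a Koenigs function. Gao and Zhou \cite{GZ} used such integrals to describe the range of $\lambda-A$, for the generator $A$ of a hyperbolic semigroup that is analytic at its self-contact points. Here they are needed for single maps, and at parabolic points.

The closest result for parabolic maps is Theorem F of Gallardo-Guti\'errez, Lindstr\"om and Mleczko \cite{GLM}. When the Koenigs domain is bounded by a Lipschitz graph $x=g(y)$ and $b=1$, it gives the spectrum of $C_\varphi$ and the codimension of the range of $C_\varphi-\lambda$ off the essential spectrum. Non-cyclicity follows from it for sectors of opening strictly between $\pi$ and $2\pi$, which correspond to $2<\nu<3$. For the domains $\Omega_\kappa$ it gives the spectrum $[0,1]$ on $H^2$, whatever the value of $\kappa$. Thus the spectrum does not detect the threshold in Theorem \ref{threshold}.

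\section{Orbits and Koenigs functions}\label{koenigs}

Throughout this section $\varphi$ is admissible. We first locate the limits of boundary orbits.

\begin{lemma}\label{orbits}
If $z\in\cD$ is not a fixed point, then no $\varphi_n(z)$ is a fixed point, and $\varphi_n(z)\to1$.
\end{lemma}

\begin{proof}
The first assertion follows from injectivity. For the second we may assume that the orbit stays on $\partial\D$.

Let $z_1,z_2\in\partial\D\setminus\{1\}$ be distinct points with images on $\partial\D$. The radii ending at $1,z_1,z_2$ are mapped onto three arcs in $\D$ that join $\varphi(0)$ to the circle and meet only at $\varphi(0)$. Since $\varphi$ preserves orientation, $1,\varphi(z_1),\varphi(z_2)$ have the same cyclic order as $1,z_1,z_2$. The orbit of $z$ is therefore monotone on the arc $\partial\D\setminus\{1\}$, and so it converges to a fixed point. A fixed point $\zeta\neq1$ cannot be the limit, because $|\varphi(w)-\zeta|>|w-\zeta|$ for $w\neq\zeta$ near $\zeta$.
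\end{proof}

Put $\delta=\nu-1$ if $\nu>1$ and $\delta=1$ if $\nu=1$, and let
$$\xi(z)=(1-z)^{-\delta}.$$
Integrating \eqref{expansion} along the segment from $z$ to $1$ gives
\begin{align}\label{integrated}
\frac{1-\varphi(z)}{1-z}=1+\frac\gamma\nu(1-z)^{\nu-1}\bigl(1+r_1(z)\bigr),
\end{align}
where $r_1$ satisfies the same estimate as $r$.

Since $\varphi$ is univalent and has no fixed point in $\D$, there is a univalent function $h$ on $\D$ with
$$h\circ\varphi=h+1;$$
see \cite{Cow} or \cite{BS}. We fix one such \emph{Koenigs function}.

\begin{lemma}\label{stolz}
The following estimates hold uniformly in Stolz angles.
\begin{enumerate}
\item If $\zeta\neq1$ is a fixed point and $m=\varphi'(\zeta)$, then, as $z\to\zeta$,
$$h'(z)=O(|z-\zeta|^{-1}),\qquad h(z)\sim\frac{\log|z-\zeta|}{\log m}.$$
\item If $\nu>1$, then $h'(z)\sim\xi'(z)/a$ and $h(z)\sim\xi(z)/a$ as $z\to1$.
\end{enumerate}
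\end{lemma}

\begin{proof}
By Koebe's distortion theorem, the quotient
$$\frac{h(z')-h(z)}{h'(z)(z'-z)}$$
is bounded and bounded away from zero while the hyperbolic distance of $z$ and $z'$ is bounded. It tends to $1$ when this distance tends to zero. We take $z'=\varphi(z)$, so that the numerator is $1$.

(1) In a Stolz angle at $\zeta$ we have $\varphi(z)-\zeta\sim m(z-\zeta)$ with $m>1$. So the distance is bounded, and $h'(z)=O(|z-\zeta|^{-1})$. Let $z_k=(1-m^{-k})\zeta$. Then $\varphi(z_{k+1})=z_k+o(m^{-k})$, whence $h(z_{k+1})+1-h(z_k)\to0$ and $h(z_k)\sim-k$. Finally, $h(z)=h(z_k)+O(1)$ for $z$ in the Stolz angle with $m^{-k-1}\leq|z-\zeta|\leq m^{-k}$.

(2) By \eqref{integrated}, $\varphi(z)-z\sim-\gamma(1-z)^\nu/\nu=a/\xi'(z)$. This is $o(1-|z|)$ in a Stolz angle, so $h'\sim\xi'/a$. Integration along rays issuing from $1$ gives $h\sim\xi/a$.
\end{proof}

When $N(\varphi)\leq2$ we need a linearization on the whole closed disk. In this case $\delta\leq1$, and $\xi$ maps $\cD\setminus\{1\}$ homeomorphically onto a closed set
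$$U\subset\{|\arg\xi|\leq\delta\pi/2\}.$$
The set $U$ is convex, because $1+z\xi''/\xi'=1+(\delta+1)z/(1-z)$ has positive real part on $\D$. If $\delta=1$, then $U=\{\re\xi\geq1/2\}$. Let $\Psi=\xi\circ\varphi\circ\xi^{-1}$. This is a continuous injective self-map of $U$, and by Lemma \ref{orbits} each of its nonconstant orbits tends to $\infty$.

\begin{proposition}\label{hypmodel}
Suppose that $\nu=1$ and $N(\varphi)\leq2$, and let $m=1/\varphi'(1)$. Then there is a continuous injection $\sigma:\cD\to\{\re w\geq0\}\cup\{\infty\}$, analytic on $\D$, with $\sigma\circ\varphi=m\sigma$.
\end{proposition}

\begin{proof}
By \eqref{expansion} and \eqref{integrated},
$$\Psi(\xi)=m\xi\bigl(1+O(|\xi|^{-\epsilon})\bigr),\qquad \Psi'(\xi)=m\bigl(1+O(|\xi|^{-\epsilon})\bigr).$$
For large $M$ the set $W=U\cap\{|\xi-1/2|\geq M\}$ is invariant, and $|\Psi_n(\xi)|\geq m^{n/2}|\xi|$ on $W$. Hence the products
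$$\frac{\Psi_n(\xi)}{m^n\xi}=\prod_{j<n}\frac{\Psi_{j+1}(\xi)}{m\Psi_j(\xi)},\qquad \frac{\Psi_n'(\xi)}{m^n}=\prod_{j<n}\frac{\Psi'(\Psi_j(\xi))}{m}$$
converge uniformly. The limit $S=\lim m^{-n}\Psi_n$ is continuous on $W$ and satisfies $S\circ\Psi=mS$ and $\re S\geq0$. For large $M$ we also have $|S/\xi-1|\leq1/4$ and $|S'-1|\leq1/4$. Two points of $W$ can be joined in $W$ by a path of length at most twice their distance, so $S$ is injective on $W$.

The formula $S=m^{-n}S\circ\Psi_n$ extends $S$ continuously to all non-fixed points of $U$. The extension is zero-free, and it is injective because $\Psi$ is.

There is at most one fixed point $\xi_1\in U$. If it exists, let $n(\xi)$ be the first time the orbit of $\xi$ enters $W$. As $\xi\to\xi_1$ we have $n(\xi)\to\infty$, while $\Psi_{n(\xi)}(\xi)$ stays in the bounded set $\Psi(U\setminus W)$. So $S(\xi)\to0$, and we set $S(\xi_1)=0$. Now take $\sigma=S\circ\xi$ and $\sigma(1)=\infty$.
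\end{proof}

\begin{proposition}\label{parmodel}
Suppose that $1<N(\varphi)=\nu\leq2$. Then $|\arg a|\leq\delta\pi/2$, and $\varphi$ has a Jordan model $(\Omega,\sigma,a)$ with the following properties.
\begin{enumerate}
\item If $\nu<2$, then $\sigma=\xi+o(|\xi|)$ as $z\to1$.
\item If $\nu=2$ and $\re a>0$, then $\sigma=\xi+O(\log|\xi|)$ as $z\to1$.
\item If $\nu=2$ and $\re a=0$, then $\Omega\subset\{\re w>0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ denote the left side of \eqref{integrated}. Then $\Psi(\xi)=\xi Q^{-\delta}$ and $\Psi'(\xi)=\varphi'(z)Q^{-\nu}$. Since $(1-z)^{\nu-1}=1/\xi$, we obtain
\begin{align}\label{local}
\Psi(\xi)=\xi+a+O(|\xi|^{-\epsilon}),\qquad \Psi'(\xi)=1+O(|\xi|^{-1-\epsilon}),
\end{align}
with some $\epsilon\in(0,1)$ if $\nu<2$, and with $\epsilon=1$ if $\nu=2$. Thus $\Psi_n/n\to a$ on $U$, locally uniformly in the interior. In particular $|\arg a|\leq\delta\pi/2$. It also follows that the products $\Psi_n'=\prod_{j<n}\Psi'\circ\Psi_j$ converge locally uniformly. So $S=\lim\bigl(\Psi_n-\Psi_n(1)\bigr)$ exists in the interior of $U$, and
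\begin{align}\label{abel}
S\circ\Psi=S+a,\qquad S'=\prod_{j\geq0}\Psi'\circ\Psi_j.
\end{align}
We show that $S$ extends to a continuous injection on $U$ with $S(\xi)\to\infty$ as $\xi\to\infty$. Then $\sigma=S\circ\xi$, plus any constant, gives a Jordan model.

Assume first that $\re a>0$. There is $c_0>0$ such that $|\xi+na|\geq2c_0(|\xi|+n)$ for $\xi\in U$ and $n\geq0$. For large $|\xi|$, induction with \eqref{local} gives
$$|\Psi_n(\xi)-\xi-na|\leq c_0n,\qquad |\Psi_n(\xi)|\geq c_0(|\xi|+n).$$
Hence $S'(\xi)=1+O(|\xi|^{-\epsilon})$ by \eqref{abel}. For large $M$ we have $|S'-1|\leq1/2$ in the interior of the convex set $U\cap\{\re\xi>M\}$, so $S$ extends continuously and injectively to this set. Every orbit eventually stays there, and the formula $S=S\circ\Psi_n-na$ extends $S$ continuously and injectively to $U$. Integrating $S'-1$ along segments from $1$ gives (1) and (2), and in particular $S\to\infty$.

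Now assume that $\re a=0$, so that $\nu=2$. By symmetry we may take $a=i\tau$ with $\tau>0$. Let
$$W_1=U\cap\{\re\xi>M\},\qquad W_2=U\cap\{\im\xi>M\},\qquad W=W_1\cup W_2.$$
For large $M$ we have $\im\Psi(\xi)\geq\im\xi+\tau/2$ on $W$. Together with \eqref{wolff}, this shows that $W_1$ and $W_2$ are invariant, and that
$$\sum_{n\geq0}|\Psi_n(\xi)|^{-2}\leq\sum_{n\geq0}\frac{2}{M^2+(\im\Psi_n(\xi))^2}\leq\frac CM,\qquad \xi\in W.$$
So $|S'-1|\leq1/2$ in the interior of $W$ for large $M$. Every orbit enters the convex set $W_2$, and $S$ extends to $U$ as before.

Since $W_1$ and $W_2$ are convex, $|S(\xi)-\xi|\leq|\xi|/2+C$ on $W$. If $\xi\in U\setminus W$, let $\xi'=\Psi_n(\xi)$ be the first point of its orbit in $W$. The function $\Psi(\xi)-\xi$ is bounded on $U$, so $\re\xi'$ and $\im\xi'$ are bounded above, and $|\xi|\leq|\xi'|+Cn$. It follows that $\im\xi'\leq C-|\xi'|$, and
$$\im S(\xi)=\im S(\xi')-n\tau\leq C-|\xi'|/2-n\tau\leq C-c|\xi|.$$
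Therefore $S(\xi)\to\infty$ as $\xi\to\infty$ in $U$.

For (3) it suffices to bound $\re S$ from below, and hence to bound $\re\Psi_n(1)$ from above. The harmonic function $\re(\Psi(\xi)-\xi)$ is nonnegative and is $O(1/|\xi|)$. By the Herglotz representation, it equals
$$\int_{\mathbb R}\frac{x\dd\mu(t)}{x^2+(y-t)^2},\qquad \xi=\tfrac12+x+iy,$$
for a finite positive measure $\mu$. Write $\Psi_n(1)=\frac12+x_n+iy_n$. Then $x_n\geq1/2$, and $y_{n+1}-y_n\geq\tau/2$ for large $n$. Consequently
$$\sum_n\log\frac{x_{n+1}}{x_n}\leq\int_{\mathbb R}\sum_n\frac{1}{1/4+(y_n-t)^2}\dd\mu(t)<\infty,$$
and $(x_n)$ is bounded.
\end{proof}

\section{Eigenvalues of the adjoints}\label{eigen}

Suppose that $T^*$ has an eigenspace of dimension at least $n$. Given $n-1$ vectors, some nonzero functional in this eigenspace vanishes on all of them, and hence on their orbits. So $T$ is not finitely cyclic if such an eigenspace exists for every $n$. In this section we construct these eigenspaces.

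Let $\varphi$ be admissible. Let $\Gamma$ be a polygonal path whose two ends are fixed points, possibly equal, and which otherwise lies in $\D$. We say that $\lambda\in\CC$ is \emph{adapted} to $\Gamma$ if each end satisfies one of the following conditions, where $s$ is the exponent in \eqref{growth}.
\begin{enumerate}
\item The end is a point $\zeta\neq1$, and $\re\lambda>(s+1)\log\varphi'(\zeta)$.
\item The end is $1$, we have $\nu>1$, and $\re(\lambda\e^{i\delta\theta}/a)<0$. Here $\theta$, the \emph{direction} of the end, is the value of $-\arg(1-z)$ on the adjacent segment.
\end{enumerate}

\begin{lemma}\label{period}
If $\lambda$ is adapted to $\Gamma$, then
$$\Lambda_\lambda f=\int_\Gamma\e^{\lambda h(z)}h'(z)f(z)\dd z$$
is a bounded functional on $X$, and $\Lambda_\lambda C_\varphi=\e^{-\lambda}\Lambda_\lambda$.
\end{lemma}

\begin{proof}
As $z$ tends to an end along $\Gamma$, the segment $[z,\varphi(z)]$ shrinks to that end inside a Stolz angle. If the end is $1$, then $-\arg(1-z')\to\theta$ uniformly for $z'\in[z,\varphi(z)]$. Put $u=\e^{\lambda h}h'$. By Lemma \ref{stolz}, on these segments we have
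$$|u(z')|\leq|z'-\zeta|^{\re\lambda/\log\varphi'(\zeta)-1+o(1)}\qquad\text{or}\qquad |u(z')|\leq\exp\bigl(-c|1-z'|^{-\delta}\bigr)$$
near an end of the first or second kind, respectively. So \eqref{growth} gives $|uf|\leq C\|f\|$ on the union of all the segments $[z,\varphi(z)]$, $z\in\Gamma\cap\D$. In particular $\Lambda_\lambda$ is bounded.

Let $\Gamma'\subset\D$ be a compact subpath of $\Gamma$, from $z_1$ to $z_2$. Since $(u\circ\varphi)\varphi'=\e^\lambda u$,
$$\e^\lambda\int_{\Gamma'}u\,(f\circ\varphi)\dd z=\int_{\varphi(\Gamma')}uf\dd z.$$
By Cauchy's theorem, the right side differs from $\int_{\Gamma'}uf\dd z$ by integrals of $uf$ over $[z_1,\varphi(z_1)]$ and $[z_2,\varphi(z_2)]$. These tend to zero as $\Gamma'$ exhausts $\Gamma$.
\end{proof}

\begin{theorem}\label{many}
If $\varphi$ is admissible and $N(\varphi)>2$, then for every $n$ the operator $C_\varphi^*$ has an eigenspace of dimension at least $n$.
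\end{theorem}

\begin{proof}
We choose $\Gamma$ and $\lambda$ so that the numbers $\lambda_k=\lambda+2\pi ik$, $1\leq k\leq n$, are all adapted to $\Gamma$. The functionals $\Lambda_{\lambda_k}$ then belong to the same eigenvalue $\e^{-\lambda}$. If they were linearly dependent, there would be a function
$$u=h'\sum_{k=1}^nc_k\e^{\lambda_kh}\not\equiv0,$$
bounded on $\Gamma$, such that
\begin{align}\label{moments}
\int_\Gamma u(z)z^j\dd z=0,\qquad j\geq0.
\end{align}
We exclude this in three cases, which together cover $N(\varphi)>2$.

\smallskip
\noindent\emph{Case I: there are two fixed points other than $1$.} Take for $\Gamma$ the chord joining them, and take $\lambda$ real and large. By Lavrentiev's theorem, \eqref{moments} forces $u=0$ on $\Gamma$, which is impossible.

\smallskip
\noindent\emph{Case II: $\nu>1$ and there is a fixed point $\zeta\neq1$.} Choose $\theta\in(-\pi/2,\pi/2)$ with $\e^{i\delta\theta}/a\notin\mathbb R$. Let $\Gamma$ be a simple polygonal path from $\zeta$ that reaches $1$ with direction $\theta$. Fix a large value of $\re\lambda$. Then all $\lambda_k$ are adapted once $\im\lambda$ has large modulus and the appropriate sign. We conclude as in Case I.

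\smallskip
\noindent\emph{Case III: $\nu>2$.} Now $\delta>1$, so there is $\theta\in(0,\pi/2)$ with $\pi/2<\delta\theta<\pi$. Let $\Gamma$ be the positively oriented boundary of the triangle with vertices $1$ and $1-t\e^{\pm i\theta}$, where $t>0$ is small. Take $\lambda=Ra$ with $R>0$ large. The numbers $\lambda_k/a=R+2\pi ik/a$ have arguments close to zero, so every $\lambda_k$ is adapted.

By \eqref{moments}, the Cauchy integral
$$\frac1{2\pi i}\int_\Gamma\frac{u(\eta)}{\eta-z}\dd\eta$$
vanishes near infinity, and hence everywhere outside the triangle. By the jump formula across one side, it equals $u$ inside the triangle. Therefore $|u(z)|\leq C/\operatorname{dist}(z,\Gamma)$ there.

Choose $\theta_0$ close to zero with $\e^{i\delta\theta_0}/a\notin\mathbb R$. Then the numbers $\re(\lambda_k\e^{i\delta\theta_0}/a)$ are positive and distinct. By Lemma \ref{stolz}, one term of $u$ dominates the others as $z\to1$ with direction $\theta_0$, and $|u(z)|\geq\exp(c|1-z|^{-\delta})$ along this ray. Since $\operatorname{dist}(z,\Gamma)\geq c|1-z|$ on the ray near $1$, we have a contradiction.
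\end{proof}

Two points with the same image lead to a similar construction.

\begin{proposition}\label{inj}
Let $\varphi$ be a nonconstant analytic self-map of $\D$ with bounded derivative. If $\varphi$ is not injective on $\cD$, then the kernel of $C_\varphi^*$ is infinite dimensional.
\end{proposition}

\begin{proof}
Let $\varphi(z_1)=\varphi(z_2)=w_0$ with $z_1\neq z_2$. On the segment $[z_1,z_2]$ the function $1-|z|$ is concave, and it is positive at the midpoint. Hence
$$|\varphi(z)-w_0|\leq C\min_{j=1,2}|z-z_j|\leq C(1-|z|)$$
on this segment. By \eqref{growth}, the functionals
$$f\mapsto\int_{[z_1,z_2]}f\,(\varphi-w_0)^k\varphi'\dd z$$
are bounded for all integers $k\geq s$. They are linearly independent by Lavrentiev's theorem. The curve $\varphi([z_1,z_2])$ is closed, so they vanish on all polynomials in $\varphi$, and therefore on the range of $C_\varphi$.
\end{proof}

\section{Cauchy integrals on Koenigs domains}\label{cauchy}

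In this section $(\Omega,\sigma,b)$ is any Jordan model of $\varphi$. The exterior $K=\CC\setminus\overline\Omega$ is a nonempty connected open set, and $K-b\subset K$. For $\alpha\in K$ put $f_\alpha=1/(\sigma-\alpha)\in A(\D)$. Then
\begin{align}\label{shift}
C_\varphi f_\alpha=f_{\alpha-b}.
\end{align}

\begin{lemma}\label{dense}
If $Z\subset K$ has an accumulation point in $K$, then $\{f_\alpha : \alpha\in Z\}$ spans a dense subspace of $X$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda\in X^*$ annihilates these functions. Then the analytic function $\alpha\mapsto\Lambda f_\alpha$ vanishes on $K$. Differentiating it at a point $\alpha$ gives $\Lambda(f_\alpha^n)=0$ for all $n\geq1$. The function $f_\alpha$ is injective on $\cD$ and vanishes at $1$. By Walsh's theorem, $\Lambda$ annihilates every function in $A(\D)$ that vanishes at $1$. Hence $\Lambda=0$.
\end{proof}

We call a closed set $E\subset\CC$ a \emph{shield} if some rotation of $E$ has the form $\{x+iy : y\leq g(x)\}$ with $g$ Lipschitz, and $\CC\setminus E$ has positive distance from $\CC\setminus\Omega$. In that case $\partial E\subset\Omega$, and $K$ lies in the interior of $E$. We orient $\partial E$ so that $E$ is on the left. If $k$ is analytic near $E$ and is $O(|w|^{-1})$ on $E$, then Cauchy's formula gives
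\begin{align}\label{reproduce}
\frac1{2\pi i}\int_{\partial E}f_\alpha(\sigma^{-1}(w))\,k(w)\dd w=k(\alpha),\qquad\alpha\in K.
\end{align}

\begin{lemma}\label{poly}
For every shield $E$ there is $L>0$ such that
$$|f(\sigma^{-1}(w))|\leq C\|f\|(1+|w|)^L$$
for all $f\in X$ and all $w$ in the closure of $\CC\setminus E$.
\end{lemma}

\begin{proof}
We may assume that $E=\{y\leq g(x)\}$. A point at height $t\geq0$ above the graph has distance at least $c(1+t)$ from $\partial\Omega$. So the hyperbolic density of $\Omega$ at this point is at most $C/(1+t)$.

Join $w$ to $ig(0)$ by going up to the level $y=A(1+|w|)$, then horizontally, and then down. If the constant $A$ is large, this path has hyperbolic length at most $C\log(2+|w|)$. Hence $1-|\sigma^{-1}(w)|$ is bounded below by a fixed negative power of $2+|w|$, and \eqref{growth} applies.
\end{proof}

Our second obstruction is an antisymmetric bilinear form. Bilinear forms are a known way to rule out cyclicity, as in Deddens' observation on the direct sum of an operator and its transpose; see \cite{Shk} for related arguments on weighted shifts.

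\begin{proposition}\label{form}
Let $E$ be a shield, and let $P(w)=\e^{-2\pi iw/b}$. Suppose that $\psi$ is analytic and zero-free near $E+E$, and that for every $n$,
\begin{align}\label{decay}
|\psi(w+w')P(w)|\leq C_n(1+|w|+|w'|)^{-n},\qquad w,w'\in E.
\end{align}
Then $C_\varphi$ is not cyclic on $X$.
\end{proposition}

\begin{proof}
Let $k(w,w')=\psi(w+w')\bigl(P(w)-P(w')\bigr)$, and define
$$B(f,g)=\frac1{(2\pi i)^2}\int_{\partial E}\int_{\partial E}f(\sigma^{-1}(w))\,g(\sigma^{-1}(w'))\,k(w,w')\dd w\dd w'.$$
By \eqref{decay} and Lemma \ref{poly}, $B$ is a bounded bilinear form on $X$, and it is antisymmetric. Two applications of \eqref{reproduce} give $B(f_\alpha,f_\beta)=k(\alpha,\beta)$ for $\alpha,\beta\in K$. Since $P$ is not constant on $K$, we have $B\neq0$.

The periodicity of $P$ gives $k(\alpha-b,\beta)=k(\alpha,\beta-b)$. By \eqref{shift} and Lemma \ref{dense}, it follows that
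$$B(C_\varphi f,g)=B(f,C_\varphi g),\qquad f,g\in X.$$
So $B(C_\varphi^jf,C_\varphi^lf)$ depends only on $j+l$. It also changes sign when $j$ and $l$ are interchanged, and is therefore zero. Thus $B$ vanishes on the closed span of any orbit, and this span cannot be $X$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{threshold}}\label{proofs}

We start with Theorem \ref{threshold}, since its first part is used in the proof of Theorem \ref{main}.

\begin{proof}[\textbf{Proof of Theorem \ref{threshold}}]
(1) Here $-1\in K$. Let $\Lambda\in X^*$ annihilate the orbit of $f_{-1}$, and put
$$V=\{x+iy : x>\tfrac\pi2\ell(y)+3\}.$$
The set $-V$ has positive distance from $\Omega_{\pi/2}$. So $F(\zeta)=\Lambda f_{-\zeta}$ is bounded and analytic on $V$. For large $n$ the point $1+nb$ lies in $V$, and $F(1+nb)=0$ by \eqref{shift}.

Let $\rho(\zeta)=\zeta(\log\zeta-2)$. Its derivative has positive real part on the half-plane $\{\re\zeta>\e\}$, so $\rho$ is univalent there. This half-plane contains $\overline V$. For $\zeta=x+iy\in\overline V$ we have $y\arg\zeta\geq\frac\pi2|y|-x$, and hence
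$$\re\rho(\zeta)\leq x(\log|\zeta|-1)-\tfrac\pi2|y|.$$
On $\partial V$, for large $|y|$, the right side is at most
$$\Bigl(\frac{\pi|y|}{2\log|y|}+3\Bigr)\Bigl(\log|y|-\frac12\Bigr)-\frac\pi2|y|,$$
which tends to $-\infty$. Thus $\re\rho\leq M$ on $\partial V$ for some $M$.

Since $\rho(\zeta)\to\infty$ as $\zeta\to\infty$, the boundary of $\rho(V)$ is contained in $\rho(\partial V)$. The half-plane $\{\re w>M\}$ misses this boundary and meets $\rho(V)$, so it is contained in $\rho(V)$. On this half-plane the bounded function $F\circ\rho^{-1}$ vanishes at the points $w_n=\rho(1+nb)\sim bn\log n$, for large $n$. As $\re b>0$,
$$\sum_n\frac{\re w_n-M}{1+|w_n|^2}=\infty,$$
and the Blaschke condition fails. So $F$ vanishes on an open set, and $\Lambda=0$ by Lemma \ref{dense}.

(2) The set $E=\{x+iy : x\leq1-\kappa\ell(y)\}$ is a shield. For $w\in E$ write $\zeta=2-w=u+iv$, so that $u\geq1+\kappa\ell(v)$. Fix $\kappa'\in(\pi/2,\kappa)$. Then $u\log u\geq\kappa'|v|-C$. We also have $u\log u\geq u-1$. A convex combination of these two inequalities yields $\eta>0$ such that
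$$u\log u-\tfrac\pi2|v|\geq\eta|\zeta|-C.$$
Let $\zeta'=u'+iv'$ correspond in the same way to $w'\in E$. Then
\begin{align*}
\re\bigl((\zeta+\zeta')\log(\zeta+\zeta')\bigr)&\geq(u+u')\log(u+u')-\tfrac\pi2|v+v'|\\
&\geq\bigl(u\log u-\tfrac\pi2|v|\bigr)+\bigl(u'\log u'-\tfrac\pi2|v'|\bigr)\\
&\geq\eta(|\zeta|+|\zeta'|)-C.
\end{align*}
Choose $A$ with $A\eta>2\pi/|b|$, and put
$$\psi(w)=\exp\bigl(-A(4-w)\log(4-w)\bigr),\qquad\re w<4.$$
Since $|P(w)|\leq\e^{2\pi|w|/|b|}$, condition \eqref{decay} holds. Proposition \ref{form} completes the proof.
\end{proof}

The next two claims settle supercyclicity in the parabolic case.

\begin{claim}\label{sector}
Let $(\Omega,\sigma,b)$ be a Jordan model of $\varphi$ with $\re b>0$. If $\Omega\subset\{|\arg w|<\beta\}$ for some $\beta<\pi/2$, then $C_\varphi$ is supercyclic.
\end{claim}

\begin{proof}
For $|\arg\lambda|<\pi/2-\beta$, the functions $g_\lambda=\e^{-\lambda\sigma}$ lie in the unit ball of $A(\D)$ and depend analytically on $\lambda$. Suppose that $\Lambda\in X^*$ annihilates $g_\lambda$ for all $\lambda$ in some interval of positive numbers. Then it does so for all $\lambda>0$. Hence it annihilates
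$$f_{-t}=\int_0^\infty\e^{-\lambda t}g_\lambda\dd\lambda,\qquad t>0,$$
and $\Lambda=0$ by Lemma \ref{dense}. So the families $\{g_\lambda : 0<\lambda<1\}$ and $\{g_\lambda : \lambda>1\}$ both have dense span. Since $\e^bC_\varphi g_\lambda=\e^{(1-\lambda)b}g_\lambda$, the operator $\e^bC_\varphi$ is hypercyclic by the Godefroy--Shapiro criterion.
\end{proof}

\begin{claim}\label{notsuper}
If $\varphi$ is admissible, $N(\varphi)=\nu=2$ and $\re a>0$, then $C_\varphi$ is not supercyclic.
\end{claim}

\begin{proof}
We use the model of Proposition \ref{parmodel}(2). The curve $\partial\Omega$ is the image of the line $\re\xi=1/2$, so it lies in $\{x\leq A_0\log(2+|y|)\}$ for some $A_0>0$. The complement of this set is connected and meets $\Omega$, so it is contained in $\Omega$. Therefore
$$E=\{x+iy : x\leq A\log(2+|y|)\},\qquad A=A_0+1,$$
is a shield. Let $L$ be given by Lemma \ref{poly}.

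We first show that each nonzero $f\in X$ satisfies
\begin{align}\label{lower}
\|C_\varphi^nf\|\geq\e^{-C_fn}
\end{align}
for some constant $C_f>0$ and all large $n$. Write $f=F\circ\xi$, and consider the disks $D_n=\{|\xi-Rn|\leq n\}$, where $R=|a|+3$. If $\xi(z)\in D_n$ and $n$ is large, then $w=\sigma(z)-na$ satisfies $\re w\geq n$ and $|w|\leq Cn$. So $w\notin E$, and $f(z)=(C_\varphi^nf)(\sigma^{-1}(w))$. Lemma \ref{poly} gives
\begin{align}\label{disks}
\max_{D_n}|F|\leq Cn^L\|C_\varphi^nf\|.
\end{align}

On the half-plane $\{\re\xi>1\}$ we have $1-|z|^2\geq|\xi|^{-2}$. By \eqref{growth}, the superharmonic function $v=\log(C|\xi|^{2s}/|F|)$ is positive there for a suitable $C$. Fix $\xi_0$ in this half-plane with $v(\xi_0)<\infty$. The Green function
$$G_n(\xi)=\log\Bigl|\frac{\xi+Rn-2}{\xi-Rn}\Bigr|$$
satisfies $G_n\leq\log(2R+1)$ on $\partial D_n$, and $G_n(\xi_0)\geq c/n$. The minimum principle, applied outside $D_n$, gives $v(\xi_0)\geq(c/n)\min_{D_n}v$. Hence $\max_{D_n}|F|\geq\e^{-Cn}$, and \eqref{lower} follows from \eqref{disks}.

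Next, for each $t>0$ we construct a nonzero $\Lambda\in X^*$ with
\begin{align}\label{upper}
\|\Lambda C_\varphi^n\|\leq C\e^{-nt\re a},\qquad n\geq0.
\end{align}
For $d>0$, the points $d+na$ lie in the sector $\{|\arg w|\leq|\arg a|\}$ and have modulus at least $d$. The set $E$ meets a slightly larger sector in a bounded set. So we can fix $d$ such that $|w-d-na|\geq c(1+|w|)$ for all $w\in E$ and $n\geq0$. Take an integer $J\geq L+tA+2$, and put
$$k_n(w)=\frac{\e^{t(w-na)}}{(w-na-d)^J},\qquad \Lambda_nf=\frac1{2\pi i}\int_{\partial E}f(\sigma^{-1}(w))\,k_n(w)\dd w.$$
Since $|\e^{tw}|\leq(2+|w|)^{tA}$ on $E$, Lemma \ref{poly} gives $\|\Lambda_n\|\leq C\e^{-nt\re a}$. By \eqref{reproduce} and \eqref{shift},
$$\Lambda_nf_\alpha=k_0(\alpha-na)=\Lambda_0C_\varphi^nf_\alpha,\qquad\alpha\in K.$$
So $\Lambda_0\neq0$, and $\Lambda_n=\Lambda_0C_\varphi^n$ by Lemma \ref{dense}. This proves \eqref{upper} with $\Lambda=\Lambda_0$.

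Suppose now that $f$ is a supercyclic vector, and choose $t$ with $t\re a>C_f$. By \eqref{lower} and \eqref{upper},
$$\frac{|\Lambda C_\varphi^nf|}{\|C_\varphi^nf\|}\to0.$$
Take $g\in X$ with $\Lambda g\neq0$. A finite union of lines is nowhere dense, so there are $n_j\to\infty$ and scalars $c_j$ with $c_jC_\varphi^{n_j}f\to g$. Along this sequence the quotient tends to $|\Lambda g|/\|g\|\neq0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $N(\varphi)\leq2$ and $\nu>1$, then $N(\varphi)=\nu$. In that case Proposition \ref{parmodel} gives $\re a\geq0$, with strict inequality when $\nu<2$. So the following cases are exhaustive.

\smallskip
\noindent\emph{Case I: $N(\varphi)>2$.} By Theorem \ref{many}, $C_\varphi$ is not finitely cyclic.

\smallskip
\noindent\emph{Case II: $N(\varphi)\leq2$, and either $\nu=1$, or $\nu=2$ and $\re a=0$.} Take $\sigma$ from Proposition \ref{hypmodel} or Proposition \ref{parmodel}(3), and put $g=(\sigma-1)/(\sigma+1)$. Then $g$ is a self-map of $\D$ that is continuous and injective on $\cD$. It satisfies $g\circ\varphi=\chi\circ g$ for a hyperbolic or parabolic automorphism $\chi$. Thus
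$$C_\varphi C_g=C_gC_\chi,$$
and $C_g$ has dense range by Walsh's theorem. If $f\in A(\D)$ vanishes at the fixed points of $\chi$, then $C_\chi^{\pm n}f\to0$ by bounded convergence. So $C_\chi$ has a dense orbit by Kitai's criterion, and $C_g$ maps it onto a dense orbit of $C_\varphi$.

\smallskip
\noindent\emph{Case III: $1<N(\varphi)=\nu<2$.} Fix $\beta\in(\delta\pi/2,\pi/2)$. By Proposition \ref{parmodel}(1), we have $\Omega\subset\{|\arg w|<\beta\}$ after adding a large positive constant to $\sigma$. Claim \ref{sector} shows that $C_\varphi$ is supercyclic.

\smallskip
\noindent\emph{Case IV: $N(\varphi)=\nu=2$ and $\re a>0$.} By Proposition \ref{parmodel}(2), $\Omega$ lies in $\{x\geq-C\log(2+|y|)\}$. So $\Omega\subset\Omega_{\pi/2}$ after adding a large positive constant to $\sigma$. The operator $C_\varphi$ is cyclic by Theorem \ref{threshold}, and it is not supercyclic by Claim \ref{notsuper}.
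\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{smooth}}]
If $\varphi$ is not injective on $\cD$, then all three conditions fail, by Proposition \ref{inj}. Otherwise $\varphi$ is admissible, as shown in Section \ref{prelim}, and $N(\varphi)$ is the number of zeros of $\varphi(z)-z$ counted with multiplicity. Theorem \ref{main} applies, and its part (3) does not occur because $\nu$ is an integer.
\end{proof}

\section{Further remarks}\label{further}

The two situations described in Section \ref{intro} produce non-cyclic operators already in degree three.

\begin{example}
Let $t=1/20$ and $1\leq q\leq2$, and consider
$$\varphi(z)=z+t(1-z)^3,\qquad \phi_q(z)=z+t(1-z^2)(q-z).$$
On the unit circle,
$$|\varphi|^2=1-t|1-z|^4\bigl(1-t|1-z|^2\bigr),\qquad |\phi_q|^2=1-t|1-z^2|^2\bigl(1-t|q-z|^2\bigr).$$
So these are self-maps of $\D$, and their Denjoy--Wolff point is $1$. Their derivatives differ from $1$ by at most $3/5$ on $\cD$. Hence they are injective on $\cD$, and their composition operators have dense range by Walsh's theorem.

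The map $\varphi$ is regular and $N(\varphi)=3$, so $C_\varphi$ is not cyclic. Thus the condition $\varphi''(1)\neq0$ cannot be removed from the cyclicity theorem of \cite{BS}. For $q>1$ the map $\phi_q$ is hyperbolic with $N(\phi_q)=2$, so $C_{\phi_q}$ is hypercyclic. For $q=1$ we have $N(\phi_1)=3$, and $C_{\phi_1}$ is not even finitely cyclic.
\end{example}

By Corollary \ref{smooth}, supercyclicity and hypercyclicity coincide for fixed-point-free symbols in $C^3(\cD)$. In general they differ.

\begin{example}
Let $\sigma(z)=\sqrt{(1+z)/(1-z)}$ and $\varphi=\sigma^{-1}\circ(\sigma+1)$. Then $\Omega=\{|\arg w|<\pi/4\}$, and $C_\varphi$ is supercyclic by Claim \ref{sector}. For $f\in X$, the function $F=f\circ\sigma^{-1}$ is $O(|w|^{2s})$ as $w\to\infty$ in any smaller sector. If $j>2s$, Cauchy's estimates give $F^{(j)}(1+n)\to0$. So the nonzero functional $f\mapsto F^{(j)}(1)$ tends to zero along every orbit, and $C_\varphi$ is not hypercyclic.
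\end{example}

The last example shows that the count of fixed points no longer decides cyclicity when the order of smoothness at $1$ is less than three.

\begin{example}\label{sharp}
Let $0<\theta<1$. The map $\eta(z)=2i/(1-z)$ takes $\D$ onto $\{\im\eta>1\}$. With the principal branch of the power, put
$$S(\eta)=\eta+(-\eta)^\theta,\qquad\sigma=S\circ\eta,\qquad\Omega=\sigma(\D).$$
On $\{\im\eta\geq1\}$ we have $|S'-1|\leq\theta$ and $\im S'<0$. So $S$ is bi-Lipschitz, and the flow of the vector field $1/S'$ strictly increases $\im\eta$. Its time-one map $\Phi$ satisfies $S\circ\Phi=S+1$. Therefore $\varphi=\eta^{-1}\circ\Phi\circ\eta$ is a regular map with Jordan model $(\Omega,\sigma,1)$.

We have $\Phi(\eta)=\eta+1+O(|\eta|^{\theta-1})$ and $\Phi'=S'/(S'\circ\Phi)=1+O(|\eta|^{\theta-2})$. Hence
$$\varphi'(z)=\Phi'(\eta)\frac{\eta^2}{\Phi(\eta)^2}=1+i(1-z)\bigl(1+O(|1-z|^{1-\theta})\bigr).$$
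So $\varphi$ has a single fixed point, of order two, and \eqref{expansion} holds with $r(z)=O(|1-z|^{1-\theta})$. Nevertheless, $C_\varphi$ is not cyclic.

To see this, write $x_+=\max\{x,0\}$. On the line $\im\eta=1$ we have $\im S\leq1-c|\eta|^\theta$ when $\re\eta\geq0$. When $\re\eta\leq0$, we have $\im S\leq1$ and $\re S$ is bounded above. So there are $A,c_1>0$ such that $\partial\Omega$ lies below the graph $y=A-c_1(1+x_+)^\theta$. The region above the graph meets $\Omega$, and is therefore contained in it. Thus
$$E=\{x+iy : y\leq A+1-c_1(1+x_+)^\theta\}$$
is a shield. The function $P(w)=\e^{-2\pi iw}$ is bounded on $E$. Let
$$\psi(w)=\exp\bigl(-iw-\sqrt{2A+3+iw}\bigr),\qquad\im w<2A+3.$$
For $w=x+iy$ and $w'=x'+iy'$ in $E$,
$$|\psi(w+w')|\leq C\exp\bigl(-|y|-|y'|-c|w+w'|^{1/2}\bigr).$$
Moreover $x_+\leq C(1+|y|)^{1/\theta}$, the same holds for $w'$, and
$$|x|+|x'|\leq2x_++2x'_++|x+x'|.$$
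These estimates give \eqref{decay}, and Proposition \ref{form} applies.
\end{example}

Our results do not give a criterion for arbitrary symbols. In particular, Lemma \ref{period} needs a finite derivative at the fixed points, which suggests the following question.

\medskip
\noindent\textbf{Question 1.} How should a fixed point with infinite angular derivative be counted in $N(\varphi)$?
\medskip

Every proof of non-cyclicity above yields a nonzero bounded antisymmetric form $B$ with $B(C_\varphi f,g)=B(f,C_\varphi g)$. In Section \ref{eigen} one can take $B(f,g)=\Lambda_1f\,\Lambda_2g-\Lambda_2f\,\Lambda_1g$, where $\Lambda_1$ and $\Lambda_2$ are independent and lie in the same eigenspace.

\medskip
\noindent\textbf{Question 2.} Does every non-cyclic composition operator with a Jordan model admit such a form?

\end{document}
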